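# Hyperbolic actions of polycyclic, finite rank and metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the cobounded actions on Gromov hyperbolic spaces of every finitely generated virtually solvable group of finite rank, and in particular of every polycyclic group. The non-elementary actions correspond to invariant ideals in finitely many explicit real and $p$-adic Lie algebras, and each is equivalent to an action on a proper CAT(−1) space. For finitely generated metabelian groups we prove a dichotomy. In Krull dimension at most one there is a similar classification. In higher dimension, even the actions on trees are unclassifiable in a precise sense.

## 1. Introduction

For functions $\ell,\ell':G\to[0,\infty)$, write $\ell\preceq\ell'$ if $\ell\le C\ell'+C$ for some $C$, and $\ell\asymp\ell'$ if this holds in both directions. A *hyperbolic structure* on $G$ is the $\asymp$-class of the orbit function $g\mapsto d(o,go)$ of a cobounded action on a geodesic hyperbolic space. These classes form the poset $\mathcal H(G)$ of Abbott, Balasubramanya and Osin [ABO].

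Let $G$ be virtually solvable. Apart from the trivial structure, every structure is lineal or focal (also called quasi-parabolic).

The lineal structures are easy to describe. In a lineal action, a subgroup $G_0$ of index at most 2 fixes both ends. On $G_0$ the orbit function is $\asymp|b|$ for a homomorphism $b:G_0\to\mathbb R$, and elements outside $G_0$ conjugate $b$ to $-b$. So lineal structures come from isometric actions on $\mathbb R$. They form an antichain [ABO, Theorem 4.22].

A focal action fixes a unique boundary point and has a nonzero Busemann homomorphism $G\to\mathbb R$ [CCMT, Corollary 3.9]. For a nonzero $\chi\in\operatorname{Hom}(G,\mathbb R)$, let $\mathcal H_\chi(G)$ consist of the lineal structure $|\chi|$ and the focal structures whose Busemann character is a positive multiple of $\chi$. By Proposition 2.1, every nontrivial structure below an element of $\mathcal H_\chi(G)$ lies in $\mathcal H_\chi(G)$. Determining $\mathcal H(G)$ therefore amounts to determining the posets $\mathcal H_\chi(G)$.

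### Previous results

Using the confining subsets of Caprace, Cornulier, Monod and Tessera [CCMT], the poset $\mathcal H(G)$ has been computed for the following solvable groups:

- the lamplighter groups $(\mathbb Z/n)\wr\mathbb Z$ [Ba1];
- the groups $BS(1,n)$ [AR1] and the Anosov groups $\mathbb Z^2\rtimes\mathbb Z$ [AR2];
- the generalized Baumslag–Solitar groups $\mathbb Z[1/k]\rtimes\mathbb Z^n$ [ABR1];
- ascending HNN extensions of $\mathbb Z^d$ by an expanding matrix for which $\mathbb Z^d$ is a cyclic module [ABR2].

Most recently, Caplinger [Ca] considered groups acting geometrically and positively on horocyclic products. He showed that they have exactly two posets $\mathcal H_\chi$ and identified the maximum of each, without computing the posets. It is also known that $\mathcal H(\mathbb Z\wr\mathbb Z)$ contains an uncountable antichain of focal structures [ABO].

The stated aim of this program is to treat general metabelian and solvable groups [ABR1, Ba2]. The introduction of [ABR2] poses three problems: classify the hyperbolic actions of

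1. all abelian-by-cyclic groups defined by expanding matrices;
2. finitely generated metabelian groups whose abelianization has rank greater than one;
3. polycyclic groups.

Theorem A solves the first and third problems. Theorems B and C answer the second.

### Groups of finite rank

An action $L$ of $G$ by automorphisms of a locally compact group is *$\chi$-contracting* if $L_g$ tends to the trivial map, uniformly on compact sets, as $\chi(g)\to+\infty$. The letter $v$ denotes a prime or $\infty$, and $\mathbb Q_\infty=\mathbb R$.

Let $G$ be finitely generated and virtually solvable of finite Prüfer rank. This class contains all virtually polycyclic groups and all finitely generated solvable subgroups of $GL_n(\overline{\mathbb Q})$. There are normal subgroups $N\le G_0$ with $N$ nilpotent, $G_0/N$ abelian and $G/G_0$ finite [LR, §5.2].

Let $\mathfrak n$ be the rational Mal'cev Lie algebra of $N$ modulo torsion, and put $\mathfrak n_v=\mathfrak n\otimes\mathbb Q_v$. A *$v$-weight* is a homomorphism $-\log|\mu|_v:G_0\to\mathbb R$, where $\mu:G_0\to\overline{\mathbb Q}_v^\times$ is a simultaneous eigenvalue on $\mathfrak n_v/[\mathfrak n_v,\mathfrak n_v]$.

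In §4.2 we define, by linear algebra, a $G$-invariant subquotient $\mathfrak u_v(\chi)$ of the Lie algebra $\mathfrak n_v$. If $N$ is abelian, it is simply the largest $\chi$-contracting quotient of the representation $N\otimes\mathbb Q_v$.

**Theorem A.** *Let $G$ be finitely generated and virtually solvable of finite rank.*

1. *The poset $\mathcal H_\chi(G)$ is anti-isomorphic to $\prod_v\{G\text{-invariant ideals of }\mathfrak u_v(\chi)\}$.*
2. *We have $\mathfrak u_v(\chi)\neq0$ if and only if $\chi|_{G_0}$ is a positive multiple of a $v$-weight. This happens for only finitely many pairs $(v,\mathbb R_{>0}\chi)$.*
3. *Every focal structure is represented by an action on a proper CAT(−1) space, namely a millefeuille space. If $G$ is virtually polycyclic, this space is a homogeneous manifold of negative curvature.*

A millefeuille space is a fibre product of a homogeneous negatively curved manifold and a regular tree, either of which may be a line [CCMT].

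### Metabelian groups

Let $G$ be finitely generated, with an abelian normal subgroup $A$ such that $Q=G/A$ is abelian. Then $A$ is a finitely generated module over $R=\mathbb Z[Q]$. Write $\dim A$ for the Krull dimension of $R/\operatorname{Ann}A$. Busemann characters of focal actions vanish on $A$ (Lemma 2.2), so let $\chi$ be a nonzero character of $Q$.

A *length function* on a group is a nonnegative, symmetric, subadditive function vanishing at the identity. A *$\chi$-seminorm* is a length function on $A$ such that, for some $\varepsilon>0$,
$$|qa|=e^{-\varepsilon\chi(q)}|a|\qquad(q\in Q,\ a\in A).$$

**Theorem B.**

1. *The poset $\mathcal H_\chi(G)$ is isomorphic to the poset of topologies on $A$ defined by $\chi$-seminorms.*
2. *It contains a focal structure if and only if there is a ring homomorphism $\phi$ from $R/\operatorname{Ann}A$ to a field with an absolute value such that $q\mapsto-\log|\phi(q)|$ is a positive multiple of $\chi$. In that case it contains a focal action on an $\mathbb R$-tree, on $\mathbb H^2$ or on $\mathbb H^3$.*

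The non-archimedean absolute values in (2) describe the complement of the Bieri–Strebel invariant, which governs actions on trees [BG, Br]. Allowing all hyperbolic spaces adds exactly the archimedean ones, as in the adelic amoeba of [EKL].

**Theorem C.**

1. *Suppose $\dim A\le1$. Then $\mathcal H_\chi(G)$ is anti-isomorphic to the lattice of closed submodules of an explicit locally compact module $\widehat A(\chi)$, defined in §5.2. This lattice has finite length, and it is trivial for all but finitely many rays $\mathbb R_{>0}\chi$. Every focal structure is represented on a millefeuille space.*
2. *Suppose $\dim A\ge2$. Then $G$ has cobounded focal actions on simplicial trees $X_c$, indexed by $c\in\mathbb N^{\mathbb N}$ and all with the same Busemann character, such that*
$$X_c\preceq X_{c'}\iff\sup_i\,(c'_i-c_i)<\infty .$$
*None of them is equivalent to an action on a proper space. Moreover, $\mathcal H(G)$ contains a copy of the poset $\mathcal P(\mathbb N)/\mathrm{Fin}$.*

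The relation $\sup_i|c_i-c_i'|<\infty$ is a universal $K_\sigma$ equivalence relation [Ro]. So in case (2) these actions have no Borel classification by real numbers, by countable structures, or even by orbits of a Polish group action [KL]. For unclassifiability of actions of general type, see [OOR].

For solvable linear groups in characteristic zero, the finite rank hypothesis of Theorem A is sharp.

**Corollary D.** *For a finitely generated virtually solvable group $G\le GL_n(\mathbb C)$, the following are equivalent.*

1. *$G$ has finite rank.*
2. *For every finite index subgroup $G_1$, the poset $\mathcal H(G_1)$ has no infinite chain.*
3. *Every hyperbolic structure on every finite index subgroup is represented on a proper space.*

### Method

We replace a focal action by an action by similarities on its punctured boundary $Y$. A priori, $Y$ is only a complete metric space. The main step, Proposition 4.3, shows that in finite rank $Y$ is a product of real and $p$-adic nilpotent Lie groups. We embed $N$ as a cocompact lattice in a locally compact group, extend the orbit map $N\to Y$ coarsely, and straighten it by the limiting procedure that Franks used for Anosov maps [Fr].

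## 2. Focal actions as similarity actions

Fix $\chi\ne0$ and $t\in G$ with $\chi(t)>0$. A *$\chi$-space* is a nonempty complete metric space $Y$ with a $G$-action such that, for some $\varepsilon>0$,
$$d(gx,gx')=e^{-\varepsilon\chi(g)}d(x,x').$$
Put $\lambda=e^{-\varepsilon\chi(t)}<1$, and let $y$ be the unique fixed point of $t$. Every nonempty closed invariant set contains $y$. We call $Y$ *minimal* if $Gy$ is dense. Define
$$\ell_Y(g)=|\chi(g)|+\log(1+d(y,gy)),$$
$$\kappa(g)=\chi(g)+2\max\{0,\,-\chi(g),\,\varepsilon^{-1}\log d(y,gy)\}.$$
Since $\kappa(g)=\max\{|\chi(g)|,\ \chi(g)+2\varepsilon^{-1}\log d(y,gy)\}$, we have $\kappa\asymp\ell_Y$. Replacing $y$ by another point does not change the class of $\ell_Y$.

**Proposition 2.1.** *Part (a) holds for any group $G$. In (b)–(d), assume that $G$ is virtually solvable.*

(a) *The set $\Sigma=\{g:|\chi(g)|\le\chi(t),\ d(y,gy)\le1\}$ generates $G$. Its word length is $\asymp\ell_Y$, and its Cayley graph is hyperbolic.*

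(b) *Let $G$ act coboundedly and focally on $X$, with fixed point $\xi$ and Busemann character $\chi$. Then the orbit function is $\asymp\ell_Y$ for a minimal $\chi$-space $Y$. If $X$ is proper, one can take $Y=\partial X\setminus\{\xi\}$.*

(c) *If $Y$ is minimal and is not a point, then $\ell_Y$ is focal. Every nontrivial structure $\preceq\ell_Y$ lies in $\mathcal H_\chi(G)$.*

(d) *For minimal $\chi$-spaces, $\ell_{Y'}\preceq\ell_Y$ if and only if there is a continuous equivariant map $Y\to Y'$. Also, $\ell_Y\asymp\ell_{Y'}$ if and only if $Y$ and $Y'$ are equivariantly homeomorphic.*

*Proof.* (a) On $Y\times(0,\infty)$, the formula
$$2\log\frac{d(x,x')+\max(h,h')}{\sqrt{hh'}}$$
defines a Gromov hyperbolic metric. This is the cone of [BoS, §7], and the verification there does not use boundedness of the base. The cone embeds isometrically in a geodesic hyperbolic space [BoS, Theorem 4.1].

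The group $G$ acts isometrically on the cone by $g(x,h)=(gx,e^{-\varepsilon\chi(g)}h)$, with orbit function $\varepsilon\kappa+O(1)$. This function is bounded on $\Sigma$, so $\ell_Y\preceq|\cdot|_\Sigma$.

Conversely, given $g$, choose $m$ with $|\chi(gt^{-m})|\le\chi(t)$ and the least $k\geq0$ with $\lambda^kd(y,gy)\le1$. Then $t^k(gt^{-m})t^{-k}\in\Sigma$. Thus $|g|_\Sigma\le|m|+2k+1$, which gives $|\cdot|_\Sigma\preceq\ell_Y$. The Cayley graph therefore embeds quasi-isometrically in a geodesic hyperbolic space, so it is hyperbolic.

(b) Let $b$ be a Busemann function at $\xi$ with $b(o)=0$. Then $b(gx)=b(x)+\chi(g)+O(1)$ uniformly. The product
$$(x|x')=\tfrac12\big(b(x)+b(x')-d(x,x')\big)$$
extends to $X\cup(\partial X\setminus\{\xi\})$ and satisfies the hyperbolicity inequality. For small $\varepsilon$, the function $e^{-\varepsilon(\cdot|\cdot)}$ is bi-Lipschitz to a metric $d_0$ on $\partial X\setminus\{\xi\}$ [BuS, Chapter 3].

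Since $(gx|gx')=(x|x')+\chi(g)+O(1)$, the metric
$$d(x,x')=\sup_g e^{\varepsilon\chi(g)}d_0(gx,gx')$$
is bi-Lipschitz to $d_0$. Its completion $Y$ is a $\chi$-space, and $y$ is the attracting point of $t$. If $X$ is proper, no completion is needed.

We have $(o|y)=O(1)$ and $(go|gy)=\chi(g)+O(1)$. Also $(o|go)\le\min\{0,\chi(g)\}+O(1)$. Apply the hyperbolicity inequality to the chains $o,y,gy,go$ and $y,o,go,gy$. This gives
$$(o|go)=\min\{0,\chi(g),(y|gy)\}+O(1),$$
and hence $d(o,go)=\kappa(g)+O(1)$.

Finally, let $\eta\ne\xi$ be a boundary point. By coboundedness there are $g_n$ with $g_no\to\eta$. Then $(g_no|\eta)\to\infty$, so $\chi(g_n)\to\infty$, and therefore $(g_ny|\eta)\to\infty$. Thus $Y$ is minimal.

(c) Let $b$ be a homomorphism from a finite index subgroup to $\mathbb R$, with $|b|\preceq\ell_Y$ on that subgroup. Since
$$d(y,g^ny)\le ne^{\varepsilon n|\chi(g)|}d(y,gy),$$
passing to powers gives $|b|\le C|\chi|$. Fix $s$ in the subgroup with $\chi(s)>0$. Applying the inequality to $g^ns^{-\lfloor n\chi(g)/\chi(s)\rfloor}$ and letting $n\to\infty$ shows that $b$ is a multiple of $\chi$. In particular $b$ is invariant under conjugation by $G$. So $|\chi|$ is the only lineal structure $\preceq\ell_Y$.

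Choose $g$ with $gy\ne y$. The only fixed point of $gtg^{-1}$ is $gy$, so $h=gtg^{-1}t^{-1}$ moves $y$. Thus $\ell_Y(t^{-n}ht^n)\to\infty$, although $\chi(t^{-n}ht^n)=0$. Hence $\ell_Y$ is not lineal, and so it is focal.

Now suppose that $\ell_{Y'}\preceq\ell_Y$, where $Y'$ is a minimal $\chi'$-space that is not a point. Then $\chi'=c\chi$. If $c<0$, the preceding paragraph, applied to $Y'$ and $t^{-1}$, gives a commutator $h$ with $\ell_{Y'}(t^nht^{-n})\to\infty$. But $\ell_Y(t^nht^{-n})$ stays bounded as $n\to+\infty$. So $c>0$. Together with (b), this proves (c).

(d) Suppose $\ell_{Y'}\preceq\ell_Y$. Multiplying $g$ on the right by a power of $t$ changes neither $gy$ nor $gy'$. So there is a constant $C$ such that $d(y,gy)\le1$ implies $d(y',gy')\le C$. Conjugating by powers of $t$ gives
$$d(y',gy')\le C'd(y,gy)^{\varepsilon'/\varepsilon}.$$
By homogeneity, $d(hy',gy')\le C'd(hy,gy)^{\varepsilon'/\varepsilon}$ for all $g,h$. Hence $gy\mapsto gy'$ is well defined and extends continuously to $Y$.

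Conversely, a continuous equivariant map sends $y$ to $y'$ and is bounded near $y$. By $t$-equivariance it is bounded on the unit ball. So $\ell_{Y'}$ is bounded on $\Sigma$, and (a) gives $\ell_{Y'}\preceq\ell_Y$.

The last assertion follows because a continuous equivariant self-map fixes $Gy$ pointwise. ∎

Thus $\mathcal H_\chi(G)$ is the poset of minimal $\chi$-spaces. The one-point space corresponds to $|\chi|$.

**Lemma 2.2.** *Let $N\lhd G$ be nilpotent with $G/N$ virtually abelian, and let $Y$ be a minimal $\chi$-space.*

(a) *If $Y$ is not a point, then $\chi(N)=0$.*

(b) *If $\chi(N)=0$, one can choose $t$ to be central modulo $N$. For such $t$, the orbit $Ny$ is dense.*

(c) *Finite normal subgroups of $G$ act trivially on $Y$.*

*Proof.* A normal subgroup of $G$ that fixes $y$ acts trivially, since $Gy$ is dense. A finite normal subgroup commutes with a positive power of $t$, so it fixes $y$. This proves (c).

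If $\chi(N)\neq0$, take $t\in N$. By induction, each term of the upper central series of $N$ commutes with $t$ on $Y$, so fixes $y$, and so acts trivially. Then $t$ acts trivially, and $Y$ is a point. This proves (a).

For (b), choose an element with $\chi>0$ in an abelian normal subgroup of finite index in $G/N$. The product of its finitely many conjugates is central; let $t$ be a lift of it. For $g\in G$, write $gtg^{-1}=ht$ with $h\in N$. Then $gy=\lim(ht)^ny\in\overline{Ny}$. ∎

## 3. Contraction groups

An automorphism $\alpha$ of a locally compact group is *contracting* if $\alpha^n$ tends to the trivial map uniformly on compact sets.

**Lemma 3.1.** *Let $\alpha$ be a contracting automorphism of $P$. Let $\omega$ be a continuous length function on $P$ with $\omega\circ\alpha=\lambda\omega$, where $0<\lambda<1$, and put $C=\omega^{-1}(0)$. Then $\omega(x^{-1}x')$ is a proper metric on $P/C$ inducing the quotient topology.*

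*Proof.* Let $K$ be a compact neighbourhood of $1$, with interior $K^\circ$. The set $F=\alpha^{-1}(K)\setminus K^\circ C$ is compact and misses $C$. So $\omega\ge c$ on $F$ for some $c>0$.

If $x\notin KC$, take the least $n\ge0$ with $\alpha^{n+1}x\in KC$. Then $\alpha^nx\in FC$, so $\omega(x)\ge c$. By homogeneity,
$$\{\omega<c\lambda^n\}\subset\alpha^n(K)C\qquad(n\in\mathbb Z).$$
Both assertions follow. ∎

**Lemma 3.2.** *Let $P=\prod_v\exp\mathfrak p_v$ be a finite product, where $\mathfrak p_v$ is a finite-dimensional nilpotent Lie algebra over $\mathbb Q_v$. Let $\alpha$ be given by contracting automorphisms of the $\mathfrak p_v$. Then every closed subgroup $C$ with $\alpha(C)=C$ has the form $\prod_v\exp\mathfrak c_v$ for subalgebras $\mathfrak c_v$.*

*Proof.* Write $P=P_\infty\times P_f$, where $P_f$ is the product over the primes. Choose a compact open subgroup $K\le P_f$ with $\alpha(K)\subset K$. The projection $C_\infty$ of $C\cap(P_\infty\times K)$ to $P_\infty$ is closed, and $\alpha(C_\infty)\subset C_\infty$. Its identity component is open in it, and is mapped onto itself by $\alpha$ for dimension reasons. Since $\alpha$ is contracting, $C_\infty$ is connected.

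The induced continuous map from $C_\infty$ to the totally disconnected space $K/(C\cap K)$ is therefore constant. So $C\cap(P_\infty\times K)=C_\infty\times(C\cap K)$. Applying powers of $\alpha^{-1}$ gives $C=C_\infty\times(C\cap P_f)$.

By the Chinese remainder theorem, each $p$-component of $x\in P_f$ is a limit of powers of $x$. So $C\cap P_f$ is a product of closed subgroups $C_p$. Each $C_p$ is a $p$-adic Lie subgroup, and hence agrees near $1$ with $\exp\mathfrak c_p$, where $\mathfrak c_p$ is its Lie algebra. Applying powers of $\alpha^{-1}$ gives equality. ∎

An action of $G$ on a group $U$ is *affine* if $g\cdot u=c(g)L_g(u)$, with $c(g)\in U$ and $L_g\in\operatorname{Aut}U$. The linear part $L$ is then a homomorphism.

**Lemma 3.3.** *Let $G$ act affinely on a locally compact group $U$, with $\chi$-contracting linear part. Then $U$ has a proper left-invariant metric, inducing its topology, that makes it a $\chi$-space.*

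*Proof.* Fix a compact symmetric neighbourhood $K$ of $1$, and put
$$\nu(u)=\sup\{\chi(g):u\in L_gK\}.$$
This is finite for $u\ne1$, and $\nu(L_gu)=\nu(u)+\chi(g)$.

The set $K'=\bigcup_{\chi(g)\ge0}L_gK$ is relatively compact, because a power of $L_t$ maps it into $K$. So $K'K'\subset L_t^{-m}K$ for some $m\geq 0$. Rescaling by powers of $L_t$ gives
$$\nu(uu')\ge\min\{\nu(u),\nu(u')\}-(m+1)\chi(t).$$
For small $\varepsilon$, the function $\rho=e^{-\varepsilon\nu}$ therefore satisfies $\rho(uu')\le2\max\{\rho(u),\rho(u')\}$. By Frink's lemma [BuS, §2.2], the length function
$$\omega(u)=\inf\Big\{\sum\rho(u_i):u=u_1\cdots u_n\Big\}$$
satisfies $\rho/4\le\omega\le\rho$. We have $\omega\circ L_g=e^{-\varepsilon\chi(g)}\omega$. Also $\omega\le\lambda^n$ on $L_t^nK$, so $\omega$ is continuous. Now apply Lemma 3.1. ∎

**Lemma 3.4.** *Let $G$ be virtually solvable, and let $Y$ be a proper minimal $\chi$-space that is not a point. Then $\ell_Y$ is represented on a millefeuille space. This space is a manifold if $Y$ is homeomorphic to $\mathbb R^d$, and a tree if $Y$ is totally disconnected.*

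*Proof.* Let $\widehat G$ be the closure of the image of $G$ in the similarity group of $Y$. It is locally compact and virtually solvable, hence amenable. The similarity ratio extends $\chi$ to $\widehat G$, and the set $\Sigma\subset\widehat G$ is compact by Arzelà–Ascoli. By Proposition 2.1(a), $\widehat G$ is a hyperbolic locally compact group with word length $\asymp\ell_Y$.

Every non-elementary amenable hyperbolic locally compact group acts continuously, properly and cocompactly on a millefeuille space $X$ [CCMT, Theorem B and §7]. The restriction of this action to $G$ is cobounded and represents $\ell_Y$.

By Proposition 2.1, $\partial X$ is the one-point compactification of $Y$. It is also the one-point compactification of the product of the punctured boundaries of the manifold factor and the tree factor. This gives the last assertion. ∎

## 4. Groups of finite rank

Let $G$ and $N$ be as in Theorem A. If $\chi(N)\ne0$, set $\mathfrak u_v(\chi)=0$. The theorem then holds for this $\chi$ by Lemma 2.2(a), since weights vanish on $N$. So assume $\chi(N)=0$, and choose $t$ central modulo $N$.

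For each $k$, the elements of $N$ of order dividing $k$ generate a nilpotent group of finite exponent and finite rank. This is a finite normal subgroup of $G$. By Lemma 2.2(c), we may therefore assume that $N$ is torsion-free.

Write $\alpha_g$ for conjugation by $g$ and for the maps it induces, and put $\alpha=\alpha_t$. The subgroup $H=N\rtimes\langle t\rangle$ is normal in $G$.

### 4.1. A cocompact embedding

The group $G/N$ is finitely presented, so $N$ is the normal closure of a finite set. Fix a basis of $\mathfrak n$. Since $G$ is finitely generated, there is an integer $m$ such that the $\mathbb Z[1/m]$-span of this basis is $G$-invariant, is closed under the Baker–Campbell–Hausdorff product, and contains the logarithms of that finite set. This span then contains $\log N$.

Let $S$ consist of $\infty$ and the primes dividing $m$, and put $N_v=\exp\mathfrak n_v$. Let $\overline N$ be the closure of $N$ in $\prod_{p\mid m}N_p$, and define
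$$M=N_\infty\times\overline N .$$

Then **$M$ is open in $\prod_{v\in S}N_v$, and $N$ is a cocompact lattice in $M$.** Discreteness follows from that of $\mathbb Z[1/m]$ in $\prod_{v\in S}\mathbb Q_v$. For the rest, take a finitely generated subgroup $\Lambda\le N$ whose logarithms span $\mathfrak n$. It is a cocompact lattice in $N_\infty$, and its closure $\overline\Lambda$ in $\prod_{p\mid m}N_p$ is compact and open. So $\overline N=N\overline\Lambda$, and both claims follow. The automorphisms $\alpha_g$ preserve $M$.

Decompose
$$\mathfrak n_v=\mathfrak n_v^+\oplus\mathfrak n_v^0\oplus\mathfrak n_v^-$$
according to whether the eigenvalues of $\alpha$ have absolute value $<1$, $=1$ or $>1$. The summands are subalgebras, and $\mathfrak n_v^\pm=0$ for $v\notin S$. For $*\in\{+,0,-\}$, put $N_v^*=\exp\mathfrak n_v^*$ and $N^*=\prod_{v\in S}N_v^*$. Since $M$ is open and $\alpha$-invariant, it contains $N^+$ and $N^-$. For a prime $p$, the map $\alpha$ generates a relatively compact subgroup of $GL(\mathfrak n_p^0)$.

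We use three standard facts about unipotent groups in characteristic zero. Each follows by induction along a central series.

- **(U1)** Multiplication $N_v^+\times N_v^0\times N_v^-\to N_v$ is a polynomial bijection with polynomial inverse.
- **(U2)** For a subalgebra $\mathfrak z$ of a nilpotent Lie algebra $\mathfrak h$ over $\mathbb Q_v$, the left cosets of $\exp\mathfrak z$ are the fibres of a polynomial map $\exp\mathfrak h\to\mathbb Q_v^r$.
- **(U3)** If vectors $X_i$ span $\mathfrak h$, then the subgroups $\exp(\mathbb Q_vX_i)$ generate $\exp\mathfrak h$.

### 4.2. The algebras $\mathfrak u_v(\chi)$

Let $\mathfrak b_v$ be the ideal generated by $\mathfrak n_v^-$ if $v$ is prime, and by $\mathfrak n_v^0+\mathfrak n_v^-$ if $v=\infty$. Then
$$\mathfrak n_v/\mathfrak b_v=\mathfrak p_v\rtimes\mathfrak e_v,$$
where $\mathfrak p_v$ and $\mathfrak e_v$ are the images of $\mathfrak n_v^+$ and $\mathfrak n_v^0$. Note that $\mathfrak e_\infty=0$.

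Both $\mathfrak b_v$ and $\mathfrak p_v$ are $G$-invariant. Indeed, $\mathfrak b_v$ is the smallest $\alpha$-invariant ideal whose quotient has no eigenvalue of absolute value $>1$ (or $\ge1$, when $v=\infty$). Likewise, $\mathfrak p_v$ is the largest $\alpha$-invariant ideal of that quotient on which $\alpha$ is contracting. For $h\in N$, the elements $t$ and $ht$ preserve the same ideals. They also have the same eigenvalues on any quotient of two such ideals, since $h$ acts trivially on the factors of the filtration given by repeated bracketing with $\mathfrak n_v$. As $gtg^{-1}\in Nt$ for all $g$, invariance follows.

Put
$$W=\prod_{v\in S}\exp(\mathfrak n_v/\mathfrak b_v)=P\rtimes E,\qquad P=\prod_{v\in S}\exp\mathfrak p_v,\qquad E=\prod_{v\in S}\exp\mathfrak e_v.$$
The group $W\rtimes\langle t\rangle$ acts affinely on $P$: the subgroup $P$ acts by left translation, and $E\rtimes\langle t\rangle$ acts by conjugation. In particular, $H$ acts affinely on $P$.

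**Lemma 4.1.** *This action of $H$ extends to an affine action of $G$ on $P$. Its linear part is*
$$L_g(x)=c(g)^{-1}\alpha_g(x)c(g),$$
*where $c(g)$ is the unique fixed point of $gtg^{-1}\in H$ in $P$.*

*Proof.* The linear part of any element of $Nt$ has the same eigenvalues as $\alpha$ on each $\mathfrak p_v$, so it is contracting. By Lemma 3.3, applied to a cyclic group, such an element has a unique fixed point. Thus $c(g)$ is defined.

Let $\theta_g$ be the automorphism of $W\rtimes\langle t\rangle$ that equals $\alpha_g$ on $W$ and sends $t$ to the image of $gtg^{-1}$. Then $\theta$ is an action of $G$.

Consider $\alpha_g(E)$ and the stabilizer $c(g)Ec(g)^{-1}$ of $c(g)$ in $W$. Both are complements to $P$ normalized by $\theta_g(t)$. The eigenvalues of $\theta_g(t)$ on $\mathfrak p_v$ differ from those on the quotient by $\mathfrak p_v$, so $\mathfrak p_v$ has only one invariant complement. Hence these two groups coincide, and $\theta_g(E\rtimes\langle t\rangle)$ fixes $c(g)$.

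It follows that the bijection $\sigma_g(x)=\alpha_g(x)c(g)$ of $P$ satisfies
$$\sigma_g(w\cdot x)=\theta_g(w)\cdot\sigma_g(x)\qquad(w\in W\rtimes\langle t\rangle).$$
It is the only such map, because any such map sends $1$ to the fixed point of $\theta_g(t)$. Uniqueness shows that $\sigma_{gg'}=\sigma_g\sigma_{g'}$, and that $\sigma$ extends the action of $H$. ∎

An ideal of $\mathfrak p_v$ is $L$-invariant if and only if it is invariant under all $\alpha_g$. Call an invariant ideal *admissible* if $L$ is $\chi$-contracting on the quotient. The intersection of two admissible ideals is admissible, so there is a smallest one.

**Definition.** The algebra $\mathfrak u_v(\chi)$ is the quotient of $\mathfrak p_v$ by its smallest admissible ideal.

The admissible ideals of $\mathfrak p_v$ correspond exactly to the $G$-invariant ideals of $\mathfrak u_v(\chi)$.

Let $B=\prod_{v\in S}\exp\mathfrak b_v$. A subspace of $\mathfrak n_v$ invariant under the open group $M$ is an ideal. So, by (U3), $B$ is generated by the $M$-conjugates of $N^-$ and $N_\infty^0$. In particular $B\le M$.

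**Lemma 4.2.** *The subgroup $NB$ is dense in $M$. Hence the orbit $N\cdot1$ is dense in $P$.*

*Proof.* Let $J$ be the closure of the image of $N$ in $W$. It is $\alpha$-invariant. Let $x\in P$. Since $P$ is the image of $N^+\le M$ and $N$ is cocompact in $M$, we can write
$$\alpha^{-n}x=h_np_ne_n,$$
with $h_n\in J$ and with bounded sequences $p_n\in P$ and $e_n\in E$.

Apply $\alpha^n$. We have $\alpha^np_n\to1$. Since $\alpha$ generates a relatively compact group of automorphisms of $E$, a subsequence of $\alpha^ne_n$ converges to some $e\in E$. So $xe^{-1}\in J$.

Choose $n_i\to\infty$ such that $\alpha^{n_i}$ tends to the identity on $E$. Then $\alpha^{n_i}(xe^{-1})\to e^{-1}$. Thus $e\in J$, and so $x\in J$.

Therefore $\overline{NB}$ contains $N^+$ and $B$. By (U1) it contains $N_\infty$. Finally, $NN_\infty$ is dense in $M$ by definition. ∎

### 4.3. Every minimal $\chi$-space is a quotient of $P$

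**Proposition 4.3.** *Let $Y$ be a minimal $\chi$-space. There are a closed normal subgroup $C\lhd P$ and a continuous $G$-equivariant map $\pi:P\to Y$ that induces a homeomorphism $P/C\to Y$. Under this homeomorphism, the metric of $Y$ is proper and left-invariant.*

*Proof.* **Step 1: an equivariant map $M\to Y$.** Choose a relatively compact set $D$ of representatives for $N\backslash M$. Define $\varphi(h\delta)=hy$ for $h\in N$ and $\delta\in D$. This map is $N$-equivariant.

For compact $K\subset M$, the set $N\cap DKD^{-1}$ is finite. Hence
$$\sup\{d(\varphi(x),\varphi(xk)):x\in M,\ k\in K\}<\infty. \tag{1}$$
For $x=h\delta$, we have $d(\varphi(\alpha x),t\varphi(x))=d(\varphi(\alpha\delta),y)$. This is at most a constant $C_0$, since $\varphi(\alpha D)$ is finite.

The maps $\varphi_n(x)=t^n\varphi(\alpha^{-n}x)$ are $N$-equivariant and satisfy $d(\varphi_{n+1}(x),\varphi_n(x))\le C_0\lambda^n$. So they converge uniformly to a map $\Phi:M\to Y$ at bounded distance from $\varphi$, with
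$$\Phi(hx)=h\Phi(x)\quad(h\in N),\qquad\Phi(\alpha x)=t\Phi(x).$$
In particular $\Phi(1)=y$. Define
$$\omega(u)=\sup_{x\in M}d(\Phi(x),\Phi(xu)).$$
This is a length function on $M$. It is bounded on compact sets by (1), and $\omega\circ\alpha=\lambda\omega$.

**Step 2: $\omega$ depends only on the contracted component.** We have $\omega(u)=\lambda^n\omega(\alpha^{-n}u)$. If $u\in N^-$ or $u\in N^0\cap\overline N$, then $\alpha^{-n}u$ stays bounded as $n\to\infty$. So $\omega(u)=0$.

If $u\in N^0_\infty$, then $\|\log\alpha^{-n}u\|$ grows at most polynomially. Subadditivity along one-parameter subgroups gives $\omega(\exp X)\le C_1(1+\|X\|)$ on $\mathfrak n_\infty$. So again $\omega(u)=0$.

By (U1), each $u\in M$ can be written $u^+u^0u^-$, and all three factors lie in $M$. Hence $\omega(u)=\omega(u^+)$. If $K$ is a compact identity neighbourhood in $N^+$, then $\omega=O(\lambda^n)$ on $\alpha^nK$. Therefore $\omega$ is continuous, and so is $\Phi$.

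Let $Z=\omega^{-1}(0)$ and $Z^+=Z\cap N^+$. By Lemma 3.2, $Z^+=\prod_v\exp\mathfrak z_v$. By Lemma 3.1, $\omega$ is proper on $N^+/Z^+$.

**Step 3: normality.** Suppose that $\exp(\mathbb Q_vX)\subset Z$, and let $x\in M$. Put
$$u(s)=x\exp(sX)x^{-1}\qquad(s\in\mathbb Q_v).$$
Then $\omega(u(s))\le2\omega(x)$. So $u(s)^+$ stays in a compact subset of $N_v^+/\exp\mathfrak z_v$.

By (U1) and (U2), this gives a bounded polynomial map $\mathbb Q_v\to\mathbb Q_v^r$. Such a map is constant. Since $u(0)=1$, we get $u(s)\in Z$ for all $s$.

The groups $Z^+$, $N^-$ and $N_\infty^0$ are generated by one-parameter subgroups contained in $Z$. So all their $M$-conjugates lie in $Z$. It follows that $B\le Z$ and $Z^+\lhd N^+$.

**Step 4: the metric.** Fix $u\in M$. The continuous function $x\mapsto d(\Phi(x),\Phi(xu))$ is left-invariant under $N$. It is also left-invariant under $B$, since $B$ is normal in $M$ and contained in $Z$. By Lemma 4.2 it is constant. Thus
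$$d(\Phi(x),\Phi(x'))=\omega(x^{-1}x').$$

The stabilizer in $M$ of $1\in P$ is $(B\cap N^+)(N^0\cap M)N^-$, which lies in $Z$. So $\Phi$ descends to a continuous $H$-equivariant map $\pi:P\to Y$.

Let $C$ be the image of $Z^+$ in $P$. Then $\pi$ induces an isometric embedding of the proper metric group $P/C=N^+/Z^+$. Its image is complete and contains $Ny$. By Lemma 2.2(b), the image is all of $Y$.

**Step 5: equivariance under $G$.** A continuous $H$-equivariant map $P\to Y$ must send $1$ to $y$. By Lemma 4.2, $\pi$ is therefore the only such map. Since $H\lhd G$, the map $x\mapsto g^{-1}\pi(g\cdot x)$ is another one, for every $g\in G$. So it equals $\pi$. ∎

### 4.4. Proof of Theorem A

**Part (1).** Let $Y$ and $C$ be as in Proposition 4.3. The group $G$ permutes the cosets of $C$, so $C$ is $L$-invariant. Since $L_t=\alpha$, Lemma 3.2 gives $C=\prod_v\exp\mathfrak c_v$ for invariant ideals $\mathfrak c_v$.

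By left-invariance of the metric, $L_g$ multiplies distances in $P/C$ by $e^{-\varepsilon\chi(g)}$. So each $\mathfrak c_v$ is admissible.

Conversely, given admissible ideals, $P/C$ is a $\chi$-space by Lemma 3.3, and it is minimal by Lemma 4.2. By the uniqueness in Step 5, a continuous equivariant map $P/C\to P/C'$ exists if and only if $C\le C'$. Proposition 2.1 now gives (1).

**Part (2).** Suppose $\mathfrak u=\mathfrak u_v(\chi)\ne0$. An $N$-invariant subspace is invariant under bracketing with $\mathfrak n_v$. So $\mathfrak u\rtimes\mathfrak e_v$ is a quotient of $\mathfrak n_v$.

The space $V=\mathfrak u/[\mathfrak n_v,\mathfrak u]$ is nonzero by nilpotency, and it embeds equivariantly in the abelianization of $\mathfrak u\rtimes\mathfrak e_v$. On $V$ we have $L_g=\alpha_g$. Hence a $v$-weight $w$ occurring in $V$ satisfies $w(g)>0$ whenever $\chi(g)>0$. This forces $w$ to be a positive multiple of $\chi|_{G_0}$.

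Conversely, suppose that a $v$-weight $w$ is a positive multiple of $\chi|_{G_0}$. The sum of the generalized eigenspaces of weight $w$ is defined over $\mathbb Q_v$, and it is a direct summand of the $G$-module $\mathfrak n_v/[\mathfrak n_v,\mathfrak n_v]$. Let $V$ be an irreducible quotient of this summand.

By Clifford's theorem, $G_0$ acts diagonalizably on $V\otimes\overline{\mathbb Q}_v$. So $V$ is $\chi$-contracting. It is therefore an abelian quotient of $\mathfrak p_v$ by an admissible ideal, and $\mathfrak u_v(\chi)\ne0$.

There are finitely many $v$-weights for each $v$, and they all vanish when $v\notin S$. This proves (2).

**Part (3).** Apply Lemma 3.4. If $G$ is virtually polycyclic, then $\log N$ spans a $G$-invariant lattice in $\mathfrak n$. So $\mathfrak n_p^+=0$ for every prime $p$, and $P/C$ is homeomorphic to a Euclidean space. ∎

## 5. Metabelian groups

Let $G$, $A$, $Q$ and $R$ be as in the introduction. We also write $t$ for its image in $Q$.

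### 5.1. Proof of Theorem B

**Part (1).** Let $Y$ be a minimal $\chi$-space, and put $|a|=d(y,ay)$. The group $A$ is abelian and has a dense orbit, so $d(x,ax)=|a|$ for all $x\in Y$. Hence
$$|gag^{-1}|=d(gy,gay)=e^{-\varepsilon\chi(g)}|a|.$$
So $|\cdot|$ is a $\chi$-seminorm, and $Y$ is the Hausdorff completion of $A$. The action of $A\langle t\rangle$ is determined by the seminorm. So is that of $G$, by the uniqueness argument of Step 5 above.

Conversely, let $\iota:A\to V$ be the Hausdorff completion for a $\chi$-seminorm. The operator $1-t$ is invertible on $V$, with inverse $\sum_{n\ge0}t^n$. Define
$$c(g)=(1-t)^{-1}\iota(gtg^{-1}t^{-1}).$$
Then $c(gh)=c(g)+gc(h)$, $c(t)=0$, and $c(a)=\iota(a)$ for $a\in A$. The affine action $x\mapsto gx+c(g)$ makes $V$ a minimal $\chi$-space with the given seminorm.

A continuous equivariant map between two such completions exists exactly when the identity map of $A$ is continuous. Now apply Proposition 2.1.

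**Part (2).** Suppose $V\neq0$. The operator norm on $V$ defines a submultiplicative seminorm on $R/\operatorname{Ann}A$, with $\|1\|=1$ and $\|q\|=e^{-\varepsilon\chi(q)}$ for $q\in Q$.

Every nonzero commutative Banach ring has a multiplicative seminorm $|\cdot|'\le\|\cdot\|$ with $|1|'=1$ [Be, Theorem 1.2.1]. Apply this to the completion of $R/\operatorname{Ann}A$. The inequalities for $q$ and $q^{-1}$ together force $|q|'=e^{-\varepsilon\chi(q)}$. The kernel of $|\cdot|'$ in $R$ is a prime ideal, and $|\cdot|'$ induces the required absolute value on its residue field.

Conversely, let $\phi:R/\operatorname{Ann}A\to K$ be as in the statement. Its kernel lies in the support of $A$. By Nakayama's lemma there is a nonzero $R$-linear map $f:A\to K$. Then $a\mapsto|f(a)|$ is a nonzero $\chi$-seminorm.

If the absolute value is archimedean, Ostrowski's theorem embeds $K$ in $\mathbb C$. By Lemma 3.2, $V$ is then a real line or all of $\mathbb C$. The group $G$ acts on $V$ by Euclidean similarities, and this action extends to $\mathbb H^2$ or $\mathbb H^3$.

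Otherwise the seminorm is ultrametric. Form the $\mathbb R$-tree
$$(V\times\mathbb R)/\!\sim,\qquad (x,s)\sim(x',s)\iff|x-x'|\le e^{-\varepsilon s}. \tag{2}$$
The group acts by $g(x,s)=(g\cdot x,s+\chi(g))$, with orbit function $\kappa$.

In both cases the action is cobounded, because $A$ has dense orbits in $V$ and $\chi(t)>0$. ∎

### 5.2. Proof of Theorem C(1)

Assume $\dim A\le1$. The module $A$ has a finite filtration with factors $R/\mathfrak q$, where $\mathfrak q$ is prime and $\operatorname{Frac}(R/\mathfrak q)$ is finite or a global field. So $A\otimes\mathbb Q$ is finite-dimensional.

Let $T$ be the torsion subgroup of $A$. It has finite exponent $m$, since $A$ is Noetherian. The submodule $F=mA$ is torsion-free of finite rank, and $F\oplus T$ has finite index in $A$.

**The module $\widehat A(\chi)$.** Put
$$\widehat T=T\otimes_{\mathbb Z[t^{\pm1}]}\mathbb Z((t)).$$
This module has finite length over $(\mathbb Z/m)((t))$. Indeed, for a prime filtration factor $R/\mathfrak q$ of $T$ of characteristic $p$, the ring $(R/\mathfrak q)\otimes_{\mathbb F_p[t^{\pm1}]}\mathbb F_p(t)$ is zero or a finite extension of $\mathbb F_p(t)$.

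Topologize $\widehat T$ so that the $(\mathbb Z/m)[[t]]$-span of a finite generating set, with its $t$-adic topology, is a compact open subgroup. Then $t$ is contracting, $Q$ acts continuously, and $T$ has dense image. The closed $t^{\pm1}$-invariant subgroups are exactly the $(\mathbb Z/m)((t))$-submodules.

Define
$$P=P_F\times\widehat T,\qquad P_F=\prod_v(A\otimes\mathbb Q_v)^+,$$
where $+$ denotes the subspace contracted by $t$. The factor $P_F$ is the group constructed in §4.2 for the finite rank group $F\rtimes Q$.

Let $C\le P$ be a closed submodule. By Lemma 3.2, $C\cap P_F$ is a product of vector subspaces. If $(x,\tau)\in C$, then $mx\in C\cap P_F$, and so $x\in C$. Thus $C$ is a product of invariant subspaces of the spaces $(A\otimes\mathbb Q_v)^+$ and an invariant $(\mathbb Z/m)((t))$-submodule of $\widehat T$. In particular, the closed submodules form a lattice of finite length.

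As in §4.2, each factor has a largest $\chi$-contracting quotient. **Let $\widehat A(\chi)$ be the product of these quotients.** Its closed submodules correspond to the closed submodules $C\le P$ for which $P/C$ is $\chi$-contracting.

**The classification.** The natural map $j:F\oplus T\to P$ has dense image, by Lemma 4.2. Choose $k>0$ such that $t^k$ acts trivially on $A/(F\oplus T)$. Since $1-t^k$ is invertible on $P$, we can extend $j$ to $A$ by
$$j(a)=(1-t^k)^{-1}j\big((1-t^k)a\big).$$

Let $\iota:A\to V$ be the completion for a $\chi$-seminorm. The closure of $\iota(F)$ is a minimal $\chi$-space for $F\rtimes Q$. By Proposition 4.3, $\iota|_F$ factors through a continuous map $P_F\to V$. This map is $R$-linear by density.

The closure of $\iota(T)$ is complete and is killed by $m$. Series $\sum n_it^ix$ with $0\le n_i<m$ converge in it, with norm at most $m|x|\sum\lambda^i$. So it is a $(\mathbb Z/m)((t))$-module, and $\iota|_T$ factors through a continuous map $\widehat T\to V$.

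Together these give a continuous $R$-linear map $\pi:P\to V$. We have $\pi j=\iota$ on $F\oplus T$, and hence on $A$, because $1-t^k$ is invertible on $V$.

Apply Lemma 3.1 to the length function $|\pi(\cdot)|$. It shows that $P/\ker\pi$ is homeomorphic to $\pi(P)$, and that $\pi(P)$ is proper, hence closed. Since it is also dense, $V\cong P/\ker\pi$. This quotient is $\chi$-contracting.

Conversely, by Lemma 3.3, every $\chi$-contracting quotient $P/C$ is the completion of $A$ for a $\chi$-seminorm. Since $j(A)$ is dense, the topology on $A$ given by $C$ is finer than that given by $C'$ exactly when $C\le C'$. Theorem B(1) now gives the anti-isomorphism, and Lemma 3.4 gives the millefeuille spaces.

Finally, consider a homomorphism $\phi$ as in Theorem B(2). The absolute value is nontrivial on its image. So its kernel is one of the finitely many minimal primes over $\operatorname{Ann}A$, and the residue field is a global field. Only finitely many places of that field are nontrivial on the finitely generated group $\phi(Q)$. Hence only finitely many rays $\mathbb R_{>0}\chi$ support focal structures. ∎

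### 5.3. Proof of Theorem C(2)

Choose a prime $\mathfrak q\supset\operatorname{Ann}A$ with $\dim R/\mathfrak q\ge2$, and put $K=\operatorname{Frac}(R/\mathfrak q)$. Fix an $R$-linear map $f:A\to K$ and an element $a_0\in A$ with $f(a_0)\ne0$.

Choose a transcendence basis $s_1,\dots,s_d$ of $K$ over its prime field from the image of $Q$. Then $d\ge1$ in characteristic zero, and $d\ge2$ in characteristic $p$.

**Many absolute values with the same character.** Let $k$ be $\mathbb Q_2$ or $\mathbb F_p((\varpi))$, according to the characteristic. Let $\mathcal O$ be its valuation ring and $\varpi$ its uniformizer. Every nonempty open subset of $k$ is uncountable. So we can choose algebraically independent elements $\sigma_1,\dots,\sigma_d\in k$ with $|\sigma_1|<1$, and with $\sigma_2=\varpi$ in characteristic $p$.

For the same reason, we can choose $z_i\to\sigma_1$ such that each tuple $(z_i,\sigma_2,\dots,\sigma_d)$ is algebraically independent and
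$$|\sigma_1|>|z_0-\sigma_1|>|z_1-\sigma_1|>\cdots .$$
Let $j_i:K\to\overline k$ be an embedding that sends $(s_1,\dots,s_d)$ to $(z_i,\sigma_2,\dots,\sigma_d)$.

For $x\in K^\times$, consider its minimal polynomial over the subfield generated by $s_1,\dots,s_d$. The images under $j_i$ of each nonzero coefficient converge to a nonzero limit. So the Newton polygon is eventually constant, and $|j_i(x)|$ takes only finitely many values.

Since $Q$ is finitely generated, we may pass to a subsequence for which
$$\chi(q)=-\log|j_i(q)|\qquad(q\in Q)$$
does not depend on $i$. This character is nonzero, because $|z_i|<1$. For $c\in\mathbb N^{\mathbb N}$, define
$$|a|_c=\sup_i|\varpi|^{c_i}\,|j_if(a)| .$$
This is a finite, nonzero, ultrametric $\chi$-seminorm with $\varepsilon=1$.

The elements of the fields $j_i(K)$ have uniformly bounded degree over $k$. So their nonzero absolute values lie in one discrete subgroup of $\mathbb R_{>0}$. Hence the tree $X_c$ defined by (2) is simplicial.

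**Separating the absolute values.** We claim that for every $i$ and every $\eta>0$ there is $a\in A$ with
$$f(a)\ne0,\qquad |j_lf(a)|\le\eta\,|j_if(a)|\quad\text{for all }l\ne i. \tag{3}$$

Consider the polynomial
$$h(X)=(X-\sigma_1)^n\prod_{l<i}(X-z_l)\in\mathcal O[X].$$
It vanishes at $z_l$ for $l<i$. For $l>i$, we have $|h(z_l)|\le|z_{i+1}-\sigma_1|^n$. On the other hand, $|h(z_i)|$ is a fixed positive multiple of $|z_i-\sigma_1|^n$. So $\sup_{l\neq i}|h(z_l)|/|h(z_i)|\to0$ as $n\to\infty$.

Let $R_0\subset R/\mathfrak q$ be $\mathbb Z$ or $\mathbb F_p[s_2]$, according to the characteristic. All the $j_l$ agree on $R_0$ and map it densely into $\mathcal O$. Take $n$ large, and approximate the coefficients of $h$ closely by those of a polynomial $h_0\in R_0[X]$. Since $|j_lf(a_0)|$ takes finitely many values, all nonzero, the element $a=h_0(s_1)a_0$ satisfies (3). Here $h_0(s_1)$ is lifted arbitrarily to $R$.

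**The order.** By Theorem B(1) and rescaling by powers of $t$, we have $X_c\preceq X_{c'}$ if and only if $|\cdot|_c\le C|\cdot|_{c'}$ for some $C$. This inequality holds if $c'-c$ is bounded above.

Conversely, suppose it holds. Apply (3) with $\eta\le|\varpi|^{\max(c_i,c_i')}$. Both suprema are then attained at the index $i$, so $|\varpi|^{c_i-c_i'}\le C$. Thus $c'-c$ is bounded above.

For $I\subset\mathbb N$, put $c^I_i=0$ if $i\in I$ and $c^I_i=i$ otherwise. Then $X_{c^I}\preceq X_{c^J}$ exactly when $I\setminus J$ is finite. This embeds $\mathcal P(\mathbb N)/\mathrm{Fin}$ in $\mathcal H(G)$.

**No proper model.** Fix $c$. By (3) and rescaling by powers of $t$, there are elements $b_i\in A$ with the following property: in the supremum defining $|b_i|_c$, the $i$-th term lies in $(\lambda,1]$ and all other terms are at most $\lambda/2$.

These elements lie in the unit ball and are pairwise more than $\lambda$ apart. So the unit ball of the completion is not compact, and by homogeneity the completion is not locally compact. By Proposition 2.1(b) and (d), $X_c$ is not equivalent to an action on a proper space. ∎

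### 5.4. Proof of Corollary D

By Theorem A, (1) implies (2) and (3).

Conversely, choose a triangularizable finite index subgroup $G_1\le G$. Let $N$ be its group of unipotent elements, and put $A=N/[N,N]$.

If $\dim A\le1$, then $A\otimes\mathbb Q$ is finite-dimensional. The lower central factors of $N$ are quotients of tensor powers of $A$. So the torsion-free nilpotent group $N$ has finite Hirsch length, and hence finite rank. Then $G$ has finite rank too.

Therefore $\dim A\ge2$ when $G$ has infinite rank. Apply Theorem C(2) to $G_1/[N,N]$ and pull the actions back to $G_1$. Both (2) and (3) then fail. ∎

## 6. Examples

**Ascending HNN extensions.** Let $G$ be the ascending HNN extension of $\mathbb Z^d$ by any integer matrix $\gamma$ with $\det\gamma\ne0$. Let $\chi$ be the exponent sum of the stable letter. Focal structures occur only for $\pm\chi$, and $\mathcal H_{\pm\chi}(G)$ is anti-isomorphic to
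$$\prod_v\{\gamma\text{-invariant subspaces of the part of }\mathbb Q_v^d\text{ contracted by }\gamma^{\pm1}\}.$$
No expansion or cyclicity hypothesis is needed.

For $\gamma=2I$ on $\mathbb Z^2$, there are two maximal structures: the action on $\mathbb H^3$ and the action on the Bass–Serre tree. The other focal structures are a $\mathbb P^1(\mathbb R)$-family of hyperbolic planes and a $\mathbb P^1(\mathbb Q_2)$-family of trees.

**The groups $\mathbb Z[1/k]\rtimes\mathbb Z^n$.** Here $\mathfrak n=\mathbb Q$. There is one nonzero weight for each of the $n$ primes dividing $k$, and one for $\infty$. No two are positively proportional. This recovers the $n+1$ incomparable focal structures of [ABR1].

**Wreath products.** Let $F\neq0$ and $Q$ be finitely generated abelian groups, with $Q$ of rank $r\ge1$. The groups $F\wr Q$ were proposed as a next case in [ABR1]. The base module has dimension $r$ if $F$ is finite, and $r+1$ otherwise.

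So Theorem C(1) applies exactly when $F$ is finite and $r=1$. For $F\wr\mathbb Z$ with $F$ finite, each of the two posets $\mathcal H_{\pm\chi}$ is anti-isomorphic to the lattice of $\mathbb Z((t))$-submodules of $F((t))$. Theorem C(2) applies in all other cases, including $\mathbb Z\wr\mathbb Z$ and $(\mathbb Z/2)\wr\mathbb Z^2$.

**A polycyclic group with exactly one non-elementary structure.** Let $K=\mathbb Q(\theta)$ with $\theta^4=2$, and let $\sigma$ be the automorphism $\theta\mapsto-\theta$. Put
$$G=\mathcal O_K\rtimes(\mathcal O_K^\times\rtimes\langle\sigma\rangle).$$
The weights of the two real embeddings differ on the unit $1+\theta$, and $\sigma$ exchanges them. So neither extends to a character of $G$.

The weight of the complex place does extend. For this character, $\mathfrak u_\infty(\chi)=\mathbb C$, which is irreducible because $1+\theta$ acts by a non-real scalar. Hence $G$ has exactly one non-elementary hyperbolic structure, an action on $\mathbb H^3$.
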